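\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Smoothness of Riemannian submersions, a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lytchak and Wilking showed that the base of a Riemannian submersion with smooth total space is smooth, and that the map itself is smooth if the total space is compact and non-negatively curved. We give a short proof of both statements, based on the invariance of the horizontal bundle under the geodesic flow. The proof also covers complete total spaces of bounded non-negative curvature, provided the base has positive injectivity radius.
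\end{abstract}

\maketitle

\section{Introduction}

\subsection{Regularity of submersions}
A \emph{Riemannian submersion} is a $\C^1$ map $P:M\to N$ whose differential at each point sends the orthogonal complement of its kernel isometrically onto the tangent space of $N$. This makes sense for \emph{$\C^1$ Riemannian manifolds}, by which we mean $\C^1$ manifolds with continuous metric tensors. Such a manifold is \emph{smooth} if its metric is $\C^\infty$ in some compatible $\C^\infty$ atlas. The smooth structure is then unique, because isometries between smooth Riemannian manifolds are smooth \cite{MS}.

Between smooth complete manifolds, Riemannian submersions are $\C^{1,1}$ and in general no better. This is due to Berestovskii and Guijarro \cite{BG}, who raised the problem of smoothness in non-negative curvature. For the retraction of an open manifold onto its soul, smoothness was established by Wilking \cite{Wi}, after work of Perelman \cite{Pe} and Guijarro \cite{Gu}. Lytchak and Wilking settled the compact case in \cite[Theorem 1.1]{LW}. The purpose of this note is a simpler proof of their theorem.

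\begin{thm}[Lytchak--Wilking]\label{thm: main}
Let $P:M\to N$ be a surjective Riemannian submersion of $\C^1$ Riemannian manifolds, and assume that $M$ is smooth.
\begin{enumerate}
\item The Riemannian manifold $N$ is smooth.
\item If $M$ is compact and of non-negative sectional curvature, then the map $P$ is smooth.
\end{enumerate}
\end{thm}

For real-analytic metrics, the first statement goes back to Lempert \cite{Le}.

\subsection{Regularity of submersions, the complete case}
The \emph{dual leaf} of a point of $M$ consists of all points which can be joined to it by piecewise horizontal geodesics \cite{Wi}. The second part of Theorem \ref{thm: main} is a special case of the following result.

\begin{thm}\label{thm: complete}
In the setting of Theorem \ref{thm: main}, let $M$ be complete and of non-negative sectional curvature.
\begin{enumerate}
\item The map $P$ is $\C^2$. Every dual leaf is a smooth immersed submanifold, and the restriction of $P$ to it is smooth.
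\item If the curvature of $M$ is bounded above and the injectivity radius of $N$ is positive, then $P$ is smooth.
\end{enumerate}
\end{thm}

The $\C^2$ statement is contained in \cite[Theorem 1.6]{LW}. For non-compact $M$, the other statements go beyond \cite{LW}. We do not know how to remove the two additional assumptions in (2). The paper \cite{LW} also studies submetries with singular base, which are not considered here.

\subsection{Outline of the proof and its sources}

\subsubsection{Comparison with the original proof}
The argument in \cite{LW} improves the regularity of the fibers by means of their focalizing Jacobi fields. To control these fields, it identifies a transversal Jacobi equation with the Jacobi equation of the base along typical geodesics, and proves equifocality. This gives smoothness on an open dense set. To reach the remaining points, two theorems of \cite{Wi} are carried over to lower regularity: the dual leaves are complete, and they form a singular Riemannian foliation. Finally, the smoothness of leaf closures of such foliations is invoked.

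Two changes make these steps unnecessary. First, instead of the fibers we study the set $\HH\subset TM$ of all horizontal vectors. It is invariant under the geodesic flow. Hence its tangent spaces contain all Jacobi fields which, at some time, vanish and have horizontal derivative. For each fixed time these fields form a bundle of constant rank, which is visibly as regular as $\HH$. In non-negative curvature they determine the tangent spaces of $\HH$, and so a derivative is gained.

Second, we run this boot-strap inside a single, arbitrary dual leaf. Regularity gained at one point spreads over the whole leaf by the geodesic flow, so no exceptional set remains.

Besides textbook material, we use only Stefan's orbit theorem and Berger's comparison theorem. Both are stated where they are needed.

\subsubsection{The base}
Section \ref{sec: basics} shows that $\HH$ is Lipschitz. This is known \cite{BG}, \cite{KL}, and we include the barrier argument to keep the proof self-contained. Section \ref{sec: limit} describes limits of tangent spaces of $\HH$. In Section \ref{sec: base} we deduce that $N$ is smooth, using the same charts as \cite[Section 8]{LW}.

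\subsubsection{Non-negative curvature}
Section \ref{sec: c2} determines the tangent spaces of $\HH$. The result is a variant of Wilking's decomposition of families of Jacobi fields \cite[Corollary 10]{Wi}. We prove it directly from a concavity property found by Verdiani and Ziller \cite{VZ}; the vector field involved is a dual holonomy field in the sense of Speran\c{c}a \cite{Sp}. From \cite[Sections 16, 17]{LW} we take the ideas of deducing $\C^2$ regularity from uniqueness of limits and of boot-strapping where a rank is locally constant.

Section \ref{sec: dual} shows that dual leaves are smooth. In Section \ref{sec: final} we check that $P$ is constant along short geodesics normal to a dual leaf, by an infinitesimal form of Perelman's argument \cite{Pe}, compare \cite[Theorem 3.1]{Gu}. These two facts imply that $P$ is smooth, just as in Wilking's treatment of the retraction onto the soul \cite[Section 4]{Wi}.

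\bigskip
\centerline{\bf I. Preliminaries}

\section{Notation}\label{sec: not}
Throughout, $P:M\to N$ is as in Theorem \ref{thm: main}. We may assume that $M$ is connected, and set $n=\dim M$, $m=\dim N$. We write $d$ for distances and $d_q=d(q,\cdot)$. The \emph{vertical space} at $x$ is $V^x=\ker D_xP$, and the \emph{horizontal space} $H^x$ is its orthogonal complement. The spaces $H^x$ form a continuous subbundle $\HH$ of $TM$.

Let $\pi:TM\to M$ be the projection, $\phi_t$ the geodesic flow, and $\gamma^h$ the geodesic with initial vector $h$. We identify $T_hTM$ with the $2n$-dimensional space $\Jac(\gamma^h)$ of \emph{all} Jacobi fields along $\gamma^h$: the velocity of a curve $h(s)$ corresponds to the variational field $J$ of the geodesics $\gamma^{h(s)}$. Then $D\pi(J)=J(0)$, and $D\phi_t$ shifts the parameter by $t$. The Jacobi equation is written as $J''+\mathcal RJ=0$. For two solutions, the Wronskian $\langle J_1,J_2'\rangle-\langle J_1',J_2\rangle$ is constant.

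We will use the following observation, which is seen by writing a submanifold locally as a graph.

\begin{lem}\label{lem: gauss}
Let $k\geq1$. If the tangent spaces of a $\C^k$ submanifold of a smooth manifold depend in a $\C^k$ way on the point, then the submanifold is $\C^{k+1}$.
\end{lem}

\section{Basics on the horizontal bundle}\label{sec: basics}

\subsection{Horizontal geodesics}
The map $P$ does not increase lengths, and it preserves the length of a $\C^1$ curve exactly if the curve is horizontal. For small $h\in H^x$ set $F_x(h)=P(\exp_x h)$.

\begin{lem}\label{lem: chart}
Every point of $M$ has a neighborhood $O$ and a number $r>0$ such that, for all $x\in O$, the map $F_x$ is a $\C^1$ diffeomorphism from the open $r$-ball in $H^x$ onto $B_r(P(x))$. For $h$ in this ball, $\gamma^h$ is horizontal on $[0,1]$ and $d(P(x),F_x(h))=|h|$.
\end{lem}

\begin{proof}
The differential of $F_x$ at $0$ is an isometry, and $D_hF_x$ is continuous in $(x,h)$. So we can choose $O$ and $r$ such that, for $x\in O$, the ball $\bar B_r(x)$ is compact and $F_x$ is an injective local diffeomorphism on the $r$-ball. Its image lies in $B_r(P(x))$.

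Let $q\in B_r(P(x))$. In $\C^1$ coordinates in which $P$ is a linear projection, the horizontal lifts of a $\C^1$ curve are the solutions of an ordinary differential equation with continuous right-hand side. By Peano's theorem, every piecewise $\C^1$ curve of length less than $r$ from $P(x)$ to $q$ has a horizontal lift starting at $x$. Hence $d(x,P^{-1}(q))=d(P(x),q)$.

Let $\gamma^w:[0,1]\to M$ be a shortest geodesic from $x$ to $P^{-1}(q)$. Its length is preserved by $P$, so it is horizontal. Thus $w\in H^x$, $F_x(w)=q$ and $|w|=d(P(x),q)$. This proves that $F_x$ is onto. If $q=F_x(h)$ with $|h|<r$, then $w=h$ by injectivity, and the remaining claims follow.
\end{proof}

Consequently, $\HH$ is invariant under the geodesic flow, and $P$ maps horizontal geodesics to locally minimizing curves.

\subsection{A Lipschitz frame}

\begin{lem}\label{lem: frame}
For every $x_0\in M$ there are points $q_1,\dots,q_m\neq P(x_0)$, arbitrarily close to $P(x_0)$, such that near $x_0$ the functions $f_i=d_{q_i}\circ P$ are $\C^{1,1}$ and their gradients form a frame of $\HH$. In particular, $\HH$ is a locally Lipschitz subbundle.
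\end{lem}

\begin{proof}
Take $O$ and $r$ for $x_0$ as in Lemma \ref{lem: chart}. Let $0<2s<r$ be so small that $\bar B_{3s}(x_0)\subset O$ and that $d$ is smooth off the diagonal on this ball. For a unit vector $h\in H^{x_0}$, set $q=F_{x_0}(-sh)$ and $f=d_q\circ P$.

Let $x\in B_{s/2}(x_0)$, so that $s/2<f(x)<3s/2$. By Lemma \ref{lem: chart}, a horizontal geodesic of length $f(x)$ leads from some $x^-\in P^{-1}(q)$ to $x$. Extend it beyond $x$ to total length $2s$, with endpoint $x^+$. The same lemma, applied at $x^-$, gives $f(x^+)=2s$. As $f$ is $1$-Lipschitz,
$$2s-d_{x^+}\leq f\leq d_{x^-}\,,$$
with equality at $x$. Both barriers are smooth near $x$, with Hessians bounded independently of $x$. So $f$ is semiconcave and semiconvex near $x_0$, hence $\C^{1,1}$ \cite[Corollary 3.3.8]{CS}. Its gradient at $x$ is the unit tangent of the geodesic above. It is therefore horizontal, and $\nabla f(x_0)=h$. Now let $h$ run through an orthonormal basis of $H^{x_0}$.
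\end{proof}

\bigskip
\centerline{\bf II. Smoothness of the base}

\section{Limit tangent spaces}\label{sec: limit}
Let $x$ lie in the domain of a frame $\nabla f_i$ as in Lemma \ref{lem: frame}. By Rademacher's theorem, all $f_i$ are twice differentiable at almost every point. At such points the Hessians are symmetric, and they are locally uniformly bounded. So there are such points $z_j\to x$ for which $\Hess f_i(z_j)$ converges to a symmetric endomorphism $B_i$ of $T_xM$, for each $i$. We call $(B_1,\dots,B_m)$ a system of \emph{limit Hessians} at $x$, and fix one.

For $h=\sum a_i\nabla f_i(x)\in H^x$, put $B_h=\sum a_iB_i$ and
\begin{equation}\label{eq: T}
\TT_h=\{J\in\Jac(\gamma^h)\;:\;J'(0)-B_hJ(0)\in H^x\}\,.
\end{equation}
This space has dimension $n+m$ and depends smoothly on $h\in H^x$. If the $f_i$ are $\C^2$, then $\TT_h=T_h\HH$. Whenever $\gamma^h(t)$ is defined, we also consider the $m$-dimensional space
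$$\WW^t_h=\{J\in\Jac(\gamma^h)\;:\;J(t)=0\,,\ J'(t)\in H^{\gamma^h(t)}\}\,.$$

\begin{lem}\label{lem: kernel}
The evaluation $\TT_h\to T_{\gamma^h(t)}M$, $J\mapsto J(t)$, is surjective with kernel $\WW_h^t$.
\end{lem}

\begin{proof}
Let $\lambda$ be a Lipschitz constant, near $\gamma^h(t)$, of the field of orthogonal projections $w\mapsto w^v$ onto the vertical spaces. We claim that all $J\in\TT_h$ satisfy
\begin{equation}\label{eq: lip}
|J'(t)^v|\leq\lambda\,|h|\,|J(t)|\,.
\end{equation}

Assume first that the $f_i$ are twice differentiable at $x$, with Hessians $B_i$. Write $J'(0)=B_hJ(0)+\sum b_i\nabla f_i(x)$. Then $J$ is the velocity at $s=0$ of the curve
$$h(s)=\sum(a_i+sb_i)\,\nabla f_i\big(\exp_x(sJ(0))\big)\in\HH\,.$$
By invariance, $s\mapsto\phi_t(h(s))$ is a horizontal vector field along a curve with initial velocity $J(t)$. At $s=0$ it has length $|h|$ and covariant derivative $J'(t)$. Since its vertical part vanishes identically, \eqref{eq: lip} follows. In general, apply this case at the points $z_j$, with the same $a_i$ and $b_i$ and with initial values converging to $J(0)$, and pass to the limit.

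By \eqref{eq: lip}, the kernel of the evaluation lies in $\WW^t_h$. Its dimension is at least $(n+m)-n=m$, and both assertions follow.
\end{proof}

\section{A smooth atlas}\label{sec: base}

\begin{proof}[Proof of Theorem \ref{thm: main}(1)]
Fix $x\in M$ and limit Hessians at $x$. By Lemma \ref{lem: kernel}, for small $h\in H^x$,
$$H^{\exp_xh}=\{J'(1)\;:\;J\in\TT_h\,,\ J(1)=0\}\,.$$
The evaluation at time $1$ is surjective and depends smoothly on $h$. Hence the space $H^{\exp_xh}$ depends smoothly on $h$.

Pull back the metric of $N$ by $F_x$. In this metric, the length of a vector $w$ at the point $h$ is the length of the orthogonal projection of $D_h\exp_x(w)$ to $H^{\exp_xh}$. So the pulled-back metric is smooth.

The charts $F_x^{-1}$ cover $N$. Their transition maps are $\C^1$ isometries between smooth Riemannian manifolds, and are therefore smooth \cite{MS}.
\end{proof}

From now on $N$ carries this smooth structure. The maps $F_x$ are smooth near $0$, and $P$ sends horizontal geodesics to geodesics.

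\bigskip
\centerline{\bf III. Smoothness in non-negative curvature}

\medskip
For the rest of the paper, $M$ is complete and has non-negative sectional curvature.

\section{Tangent spaces of the horizontal bundle}\label{sec: c2}
For $h\in H^x$ set
$$\UU_h=\sum_{t\in\R}\WW^t_h\,,\qquad \UU_h(0)=\{J(0)\;:\;J\in\UU_h\}\subset T_xM\,.$$
These spaces do not involve limit Hessians, and $\UU_h\subset\TT_h$ by Lemma \ref{lem: kernel}. For $\xi\in T_xM$, let $J^\xi$ be the Jacobi field along $\gamma^h$ with $J^\xi(0)=\xi$ and $(J^\xi)'(0)=0$.

\begin{prop}\label{prop: key}
For any system of limit Hessians at $x$ and any $h\in H^x$, the following holds.
\begin{enumerate}
\item If $\xi\perp\UU_h(0)$, then the parallel extension of $\xi$ along $\gamma^h$ has constant scalar product with every $J\in\TT_h$.
\item $\TT_h=\UU_h\oplus\{J^\xi\;:\;\xi\perp\UU_h(0)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
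Let $0\neq\xi\perp\UU_h(0)$. The non-zero linear form $J\mapsto\langle\xi,J(0)\rangle$ on $\TT_h$ vanishes on every $\WW_h^t$. By Lemma \ref{lem: kernel}, there is a unique vector field $\nu$ along $\gamma^h$ with
$$\langle\nu(t),J(t)\rangle=\langle\xi,J(0)\rangle\qquad\text{for all }t\in\R,\ J\in\TT_h\,.$$
It is smooth, has no zeros, and $\nu(0)=\xi$. Differentiating once and twice, we get for all $J\in\TT_h$
\begin{gather}
\langle\nu',J\rangle+\langle\nu,J'\rangle=0\,,\label{eq: first}\\
\langle\nu'',J\rangle+2\langle\nu',J'\rangle-\langle\nu,\mathcal RJ\rangle=0\,.\label{eq: second}
\end{gather}

Fix $t$, and let $Y_t$ be the Jacobi field with value $\nu(t)$ and derivative $-\nu'(t)$ at time $t$. By \eqref{eq: first}, its Wronskian with every $J\in\TT_h$ is zero. Evaluate this at time $0$ for the fields with $J'(0)=B_hJ(0)$. Since $B_h$ is symmetric, we obtain $Y_t'(0)=B_hY_t(0)$. Hence $Y_t\in\TT_h$, and we may insert $J=Y_t$ in \eqref{eq: second} at time $t$. As $t$ is arbitrary,
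$$\langle\nu'',\nu\rangle=2|\nu'|^2+\langle\mathcal R\nu,\nu\rangle\geq2|\nu'|^2\,.$$
For the positive function $\rho=1/|\nu|$ on $\R$, this gives
$$\rho''=\frac{3\langle\nu,\nu'\rangle^2}{|\nu|^5}-\frac{|\nu'|^2+\langle\nu'',\nu\rangle}{|\nu|^3}\leq3\,\frac{\langle\nu,\nu'\rangle^2-|\nu|^2|\nu'|^2}{|\nu|^5}\leq0\,.$$
A positive concave function on $\R$ is constant. So $\langle\nu,\nu'\rangle=0$ and $\rho''=0$, and the inequality forces $\nu'=0$. This proves (1). It also shows that $J^\xi=Y_0\in\TT_h$.

Thus the right-hand side of (2) lies in $\TT_h$, and the sum is clearly direct. Evaluation at $0$ maps this sum onto $T_xM$. The sum also contains $\WW^0_h$, the kernel of this evaluation on $\TT_h$. So it is all of $\TT_h$.
\end{proof}

\begin{cor}\label{cor: c2}
The map $P$ is $\C^2$. Hence $\HH$ is a $\C^1$ subbundle, and $\TT_h=T_h\HH$ for all $h\in\HH$.
\end{cor}

\begin{proof}
Choose the points $q_i$ in Lemma \ref{lem: frame} within the injectivity radius at $P(x_0)$. Then the $d_{q_i}$ are smooth coordinates near $P(x_0)$, and we must show that the $f_i$ are $\C^2$. As $\nabla f_i$ is Lipschitz, it is enough to show that its almost everywhere defined derivative extends continuously, that is, that the limit Hessians at each point $x$ are unique.

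By Proposition \ref{prop: key}(2), the spaces $\TT_h$ do not depend on the choice of limit Hessians. By \eqref{eq: T}, neither does the vertical part of $B_iw$, for any $w\in T_xM$. Since $B_i$ is symmetric, it remains to consider $\langle B_iw,w\rangle$ for horizontal $w$. At points of twice differentiability, horizontal vectors $w$ satisfy
$$\Hess f_i(w,w)=(d_{q_i}\circ P\circ\gamma^w)''(0)=\Hess d_{q_i}\big(DP(w),DP(w)\big)\,,$$
because $P\circ\gamma^w$ is a geodesic. The right-hand side is continuous in $w\in\HH$, so the limit is unique.
\end{proof}

\section{Smoothness along dual leaves}\label{sec: dual}

\subsection{Dual leaves as orbits}
We need the $\C^1$ version of the orbit theorem \cite[Theorem 1]{St}; see also \cite{Su}.

\begin{thm}[Stefan]\label{thm: orbit}
Let $\mathcal X$ be a family of $\C^1$ vector fields defined on open subsets of $M$, and let $\Psi$ be the set of finite compositions of their local flow maps. Every orbit $\LL$ of $\Psi$ is an injectively immersed $\C^1$ submanifold with the following properties.
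\begin{enumerate}
\item A continuous map from a manifold to $M$ with values in $\LL$ is continuous as a map to $\LL$.
\item The space $T_x\LL$ is spanned by the vectors $D\psi(X(y))$, where $X\in\mathcal X$, $\psi\in\Psi$ and $\psi(y)=x$.
\end{enumerate}
\end{thm}

We apply it to the fields $\nabla(d_q\circ P)$, $q\in N$, each defined where $d_q\circ P$ is positive and less than the injectivity radius at $q$. They are $\C^1$ by Corollary \ref{cor: c2}. They are horizontal unit fields, and the $1$-Lipschitz function $d_q\circ P$ grows at unit rate along their integral curves. So these curves are horizontal geodesics. Conversely, every horizontal unit speed geodesic is locally such a curve. The orbits are therefore exactly the dual leaves.

Fix a dual leaf $\LL$. Neighborhoods in $\LL$ refer to its manifold topology. Let $\HH_\LL$ be the restriction of $\HH$ to $\LL$. It is contained in $T\LL$ and is an immersed $\C^1$ submanifold of $TM$, with
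$$T_h\HH_\LL=\{J\in\TT_h\;:\;J(0)\in T\LL\}\,.$$
By Theorem \ref{thm: orbit}(1), $\phi_t$ restricts to a $\C^1$ diffeomorphism of $\HH_\LL$. So a field $J\in\TT_h$ which is tangent to $\LL$ at one time is tangent to $\LL$ at all times. In particular, $\UU_h(0)\subset T_x\LL$ for $h\in H^x$, $x\in\LL$. Proposition \ref{prop: key}(2) now yields
\begin{equation}\label{eq: THL}
T_h\HH_\LL=\UU_h\oplus\{J^\xi\;:\;\xi\in T_x\LL\,,\ \xi\perp\UU_h(0)\}\,.
\end{equation}

For smooth $P$, the next lemma is contained in \cite[Section 3]{Wi}.

\begin{lem}\label{lem: parallel}
The tangent and normal bundles of $\LL$ are parallel along horizontal geodesics.
\end{lem}

\begin{proof}
Let $x\in\LL$, $h\in H^x$ and $\xi\perp T_x\LL$. Then $\xi\perp\UU_h(0)$. By Lemma \ref{lem: kernel}, any vector tangent to $\LL$ at $\gamma^h(t)$ equals $J(t)$ for some $J\in\TT_h$, and then $J(0)\in T_x\LL$. By Proposition \ref{prop: key}(1), $J(t)$ is orthogonal to the parallel translate of $\xi$.
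\end{proof}

\subsection{The boot-strap}

\begin{prop}\label{prop: boot}
The dual leaf $\LL$, the bundle $\HH_\LL$ and the restriction of $P$ to $\LL$ are smooth.
\end{prop}

\begin{proof}
We show by induction that $\LL$ is a $\C^k$ submanifold and that $\HH_\LL$ is a $\C^k$ subbundle of $TM|_\LL$. This is known for $k=1$. Assume it for some $k\geq1$. By Theorem \ref{thm: orbit}(1), the maps $\exp:\HH_\LL\to\LL$ and $\phi_t:\HH_\LL\to\HH_\LL$ are then $\C^k$.

\smallskip
\emph{Step 1: $\LL$ is $\C^{k+1}$.} Fix $x\in\LL$. A piecewise horizontal geodesic with $j$ edges starting at $x$ is a tuple $(h_1,\dots,h_j)$ with $h_1\in H^x$ and $h_{i+1}\in H^{\exp h_i}$. These tuples form a $\C^k$ submanifold $\Omega_j\subset(TM)^j$, with a $\C^k$ endpoint map $e:\Omega_j\to\LL$. Indeed, $\Omega_1=H^x$, and $\Omega_{j+1}$ is the pull-back of $\HH_\LL$ by $e$.

Choose a basis $D\psi_i(X_i(y_i))$, $1\leq i\leq l$, of $T_x\LL$ as in Theorem \ref{thm: orbit}(2). Let $\Theta^i_t$ be the flow of $X_i$ conjugated by $\psi_i$. The differential at $0$ of the map
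$$(t_1,\dots,t_l)\mapsto\Theta^l_{t_l}\circ\dots\circ\Theta^1_{t_1}(x)$$
has image $T_x\LL$. Every flow map involved has the form $y\mapsto\exp(tX(y))$ with $X\in\mathcal X$. So the displayed map is the composition of $e$ with a $\C^1$ map into some $\Omega_j$. Hence $e$ is a submersion at a point over $x$, and has a $\C^k$ right inverse $\sigma$ near $x$.

By Lemma \ref{lem: parallel}, $T_y\LL$ is the parallel translate of $T_x\LL$ along $\sigma(y)$. It therefore depends in a $\C^k$ way on $y$, and Lemma \ref{lem: gauss} applies.

\smallskip
\emph{Step 2: $\HH_\LL$ is $\C^{k+1}$ somewhere.} For fixed $t$, the spaces $\WW^t_h$, $h\in\HH_\LL$, form a $\C^k$ bundle, because $H^{\gamma^h(t)}$ depends in a $\C^k$ way on $h$. Choose $h_0\in\HH_\LL$ with $\dim\UU_{h_0}$ maximal. Take a basis of $\UU_{h_0}$ in which each element belongs to some $\WW_{h_0}^t$, and extend each element to a local $\C^k$ section of the corresponding bundle. For $h$ near $h_0$ these sections are independent, so they span $\UU_h$ by maximality.

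Thus $\UU_h$ is $\C^k$ in $h$ near $h_0$. So is $\UU_h(0)$, since it has the constant dimension $\dim\UU_h-m$. By \eqref{eq: THL} and Step 1, the tangent spaces $T_h\HH_\LL$ are $\C^k$ in $h$ near $h_0$. By Lemma \ref{lem: gauss}, a neighborhood of $h_0$ in $\HH_\LL$ is a $\C^{k+1}$ submanifold of $TM$.

\smallskip
\emph{Step 3: $\HH_\LL$ is $\C^{k+1}$ everywhere.} Let $G$ be the open set of points near which $\HH_\LL$ is a $\C^{k+1}$ submanifold. It is non-empty by Step 2. It is invariant under $\phi_t$, since $\phi_t$ is a smooth diffeomorphism of $TM$. By Step 1, $\pi:G\to\LL$ is a $\C^{k+1}$ submersion.

If $x\in\pi(G)$, then $G$ contains a basis of $H^x$. Local $\C^{k+1}$ sections of $\pi:G\to\LL$ through these vectors form a frame of $\HH_\LL$ near $x$. So $\HH_\LL$ is a $\C^{k+1}$ subbundle near $x$, and $H^x\subset G$. By invariance, $\pi(G)$ contains every horizontal geodesic which it meets. Hence $\pi(G)=\LL$, and the induction is complete.

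\smallskip
It remains to consider $P|_\LL$. The orthogonal complement of $\HH_\LL$ in $T\LL$ is a smooth distribution. It is the tangent distribution of the fibers of the $\C^2$ submersion $P|_\LL$, so it is integrable. Let $x\in\LL$, and let $\Sigma\subset\LL$ be the exponential image of a small ball in $H^x$. This is a smooth transversal, and $P|_\Sigma$ is smooth because $F_x$ is. By the Frobenius theorem, the local projection $p$ of $\LL$ onto $\Sigma$ along the distribution is smooth. So $P|_\LL=P|_\Sigma\circ p$ is smooth near $x$.
\end{proof}

Corollary \ref{cor: c2} and Proposition \ref{prop: boot} prove Theorem \ref{thm: complete}(1).

\section{Smoothness across dual leaves}\label{sec: final}
Assume now that the curvature of $M$ is at most $\kappa>0$ and that $N$ has positive injectivity radius. Fix $r>0$ smaller than this radius and than $\pi/(2\sqrt\kappa)$. Berger's version of the Rauch comparison theorem \cite[Chapter 1]{CE} gives the following: a normal Jacobi field $J$ along a unit speed geodesic in $M$, with $J'(0)=0$, satisfies
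\begin{equation}\label{eq: berger}
|J(s)|\leq|J(0)|\qquad\text{for }0\leq s\leq r\,.
\end{equation}

\begin{lem}\label{lem: perelman}
If $\xi$ is a unit normal vector of a dual leaf $\LL$, then $P\circ\gamma^\xi$ is constant on $[0,r]$.
\end{lem}

\begin{proof}
Let $K\subset TM$ be the closure of the unit normal bundle of $\LL$. By Lemma \ref{lem: parallel} and the continuity of $\HH$, the set $K$ consists of vertical vectors and is invariant under parallel transport along horizontal geodesics. On $K\times[0,r]$ consider
$$u(\xi,s)=d\big(P(\gamma^\xi(0)),P(\gamma^\xi(s))\big)\leq s\,.$$
Suppose that $u(\xi_0,s_0)>\varepsilon s_0$ for some $\xi_0$, $s_0$ and $0<\varepsilon<1$. Since $M$ is complete and $K$ is closed, the function
$$u(\xi,s)-\varepsilon s-\frac{\varepsilon^2}{4}\,d\big(\pi(\xi_0),\pi(\xi)\big)$$
attains a positive maximum at some $(\xi,s)$. There $0<u\leq s\leq r$.

Write $c=\gamma^\xi$, and consider the unique minimizing unit speed geodesic from $P(c(s))$ to $P(c(0))$. Let $w\in H^{c(s)}$ and $h\in H^{c(0)}$ be the horizontal lifts of its initial and its final velocity. The distance function of $N$ is smooth near the pair of endpoints, so we can differentiate $u$ by the first variation formula.

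Decreasing $s$ and using maximality, we get
$$-\langle c'(s),w\rangle\geq\varepsilon\,.$$
Next, move $\xi$ by parallel transport along $\gamma^h$. The variational field of the resulting geodesics is the Jacobi field $J$ along $c$ with $J(0)=h$ and $J'(0)=0$. It is normal, as $h\perp\xi$. Maximality gives
$$1-\langle J(s),w\rangle\leq\varepsilon^2/4\,.$$
The vectors $c'(s)$ and $J(s)$ are orthogonal, and by \eqref{eq: berger} both have length at most $1$. Therefore
$$1=|w|^2\geq\langle c'(s),w\rangle^2+\langle J(s),w\rangle^2\geq\varepsilon^2+(1-\varepsilon^2/4)^2>1\,.$$
This contradiction shows that $u$ vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: complete}(2) and Theorem \ref{thm: main}(2)]
Let $x\in M$, and let $\LL'$ be a small embedded neighborhood of $x$ in its dual leaf. By Proposition \ref{prop: boot}, both $\LL'$ and $P|_{\LL'}$ are smooth. The normal exponential map of $\LL'$ defines a smooth foot point projection $\Pi$ from a neighborhood of $x$ in $M$ to $\LL'$. By Lemma \ref{lem: perelman},
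$$P=P|_{\LL'}\circ\Pi$$
near $x$. So $P$ is smooth, which proves Theorem \ref{thm: complete}(2).

If $M$ is compact, then so is $N$. The curvature of $M$ is then bounded and the injectivity radius of $N$ is positive, and Theorem \ref{thm: main}(2) follows.
\end{proof}

\end{document}
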